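\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\h}{{\sf h}}
\newcommand{\hP}{{\sf P}}
\newcommand{\hr}{{\sf r}}
\newcommand{\hR}{{\sf R}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dt}{{\d t}}
\newcommand{\ddt}{{\frac{\d}{\dt}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
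\newcommand{\cI}{\mathscr I}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Benamou-Brenier and duality formulas\\ for the entropic cost on $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Gigli and Tamanini which represent the entropic cost on a finite-dimensional $\RCD^*(K,N)$ space by:
\begin{itemize}
\item[-] three formulas of Benamou-Brenier type;
\item[-] a supremum over Hamilton-Jacobi-Bellman supersolutions;
\item[-] a dual formula of Kantorovich type.
\end{itemize}
The hypotheses and the classes of competitors are the original ones. The argument rests on one chain rule for bounded solutions of the heat equation, proved in $L^2$. It needs no gradient estimate for the Schr\"odinger potentials, no Gaussian decay of the interpolation and no cut-off function with bounded Laplacian. It also shows that the minimizer is unique in all three dynamical problems.
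\end{abstract}

\tableofcontents

\section{Introduction}

The quadratic transport cost between two probability measures $\mu_0,\mu_1$ can be computed without any reference to couplings. By the formula of J.-D.\ Benamou and Y.\ Brenier \cite{BB00}, $\frac12W_2^2(\mu_0,\mu_1)$ is the least value of the kinetic action
\begin{equation}\label{eq:A}
\cA(\nu,v):=\frac12\int_0^1\!\!\int|v_t|^2\,\d\nu_t\,\dt
\end{equation}
among the solutions of the continuity equation that join $\mu_0$ to $\mu_1$. Dually, it is the supremum of $\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0$ over the subsolutions of the Hamilton-Jacobi equation. Restricting to those given by the Hopf-Lax formula, one finds Kantorovich duality.

\bigskip

The Schr\"odinger problem asks instead for the coupling of least entropy relative to the heat kernel at time $\eps/2$. Its value $\cI_\eps(\mu_0,\mu_1)$, the entropic cost, has similar representations. Write $H_i$ for the entropy of $\mu_i$ relative to the reference measure $\mm$, and set
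\begin{equation}\label{eq:B}
\cB(\eta,v):=\int_0^1\!\!\int\Big(\frac{|v_t|^2}{2}+\frac{\eps^2}{8}|\nabla\log\eta_t|^2\Big)\eta_t\,\d\mm\,\dt .
\end{equation}
Then
\begin{align}
\eps\cI_\eps(\mu_0,\mu_1)&=\eps H_0+\min_{\rm fFP}\cA=\eps H_1+\min_{\rm bFP}\cA,\label{eq:introFP}\\
\eps\cI_\eps(\mu_0,\mu_1)&=\frac\eps2(H_0+H_1)+\min_{\rm CE}\cB,\label{eq:introCE}
\end{align}
where the competitors join $\mu_0$ to $\mu_1$ and solve, respectively, the forward Fokker-Planck, the backward Fokker-Planck and the continuity equation. In the dual formulas the Hamilton-Jacobi equation acquires a viscous term, and the Hopf-Lax formula becomes the logarithm of a heat flow.

In Euclidean space these formulas were first approached by stochastic control and Girsanov's theorem \cite{MT06,Leonard14,CGP16,GLR17}. L.\ Tamanini \cite{Tam17} gave an analytic proof of the dynamical ones for regular positive densities on compact $\RCD^*(K,N)$ spaces. N.\ Gigli and L.\ Tamanini \cite{GT20} then proved all of them on every $\RCD^*(K,N)$ space with $N<\infty$, for marginals with bounded densities and supports, together with uniqueness of the minimizer in \eqref{eq:introCE}. These are the results we reprove. More recently, M.\ Garatti, L.\ Nenna, S.\ Rota Nodari and L.\ Tamanini \cite{GNRT26} obtained the Fokker-Planck formula, with uniqueness, for a class of sub-Gaussian marginals on $\R^n$, which we do not treat. J.\ Krautz and J.-F.\ Pietschmann \cite{KP26} obtained \eqref{eq:introCE} on metric graphs.

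The proofs in \cite{GT20,GNRT26} differentiate the integral of a Schr\"odinger potential along the optimal curve. The potentials are unbounded, and the integrations by parts have to be justified by pointwise estimates. In \cite{GT20} these are imported from \cite{GT21}, whose analysis is based on Hamilton's gradient estimate and the Li-Yau inequality. In \cite{GNRT26} they come from Hessian bounds for the potentials and Gaussian moment estimates.

\bigskip

Here we only differentiate integrals of $\Phi(u_t)$, where $u_t$ is a bounded, square integrable solution of the backward heat equation and $\Phi$ is $C^2$ up to the origin. Lemma \ref{lem:ito} computes such a derivative along any solution of the Fokker-Planck equation. We apply it in two ways.
\begin{itemize}
\item[-] Along the \emph{heat flow}, with $\Phi(r)=\eps(r+\delta)\log(r+\delta)$, it gives the action of the entropic interpolation. Finiteness and value come together, by monotone convergence.
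\item[-] Along a \emph{competitor}, with $\Phi(r)=\eps\log(r+\delta)$, it gives the matching lower bound. Perturbing $u_t$ at an intermediate time gives uniqueness.
\end{itemize}
This proves \eqref{eq:introFP} (Theorem \ref{thm:FP}), and \eqref{eq:introCE} follows by the parallelogram law (Theorem \ref{thm:CE}). The same lower bound gives the Kantorovich formula (Theorem \ref{thm:K}) and, with a comparison principle, the Hamilton-Jacobi-Bellman duality (Theorem \ref{thm:HJB}). These statements contain Theorems 4.3, 4.1, 4.6 and 4.5 of \cite{GT20}, respectively. The table shows what becomes of the ingredients of the original proof.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.53\textwidth}|p{0.37\textwidth}|}
\hline
In \cite{GT20} & Here\\
\hline
Gradient bounds for the potentials, Gaussian decay of the interpolation, continuity of its entropy & Not used\\
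\hline
Cut-offs with bounded Laplacian, weighted Sobolev regularity of the potentials & Not used\\
\hline
Finiteness of the optimal action, quoted from \cite{GT21} & Obtained with its value\\
\hline
A separate verification for \eqref{eq:introFP} and for \eqref{eq:introCE} & One inequality, \eqref{eq:key}\\
\hline
Uniqueness in \eqref{eq:introCE}, from the equality case in the convexity of the Fisher information & Uniqueness in all three problems, again from \eqref{eq:key}\\
\hline
\end{tabular}
\end{center}

The formal computations behind the proof are classical. The logarithmic transformation is a standard tool of stochastic control \cite{Fleming78,MT06}, inequalities like \eqref{eq:key} belong to the large deviation theory of D.\ Dawson and J.\ G\"artner \cite{DG87}, and the shift by $\delta$ is already used for the lower bound in \cite{GT20}. The computation with $r\log r$ is the semigroup interpolation of Bakry-\'Emery theory \cite{BGL14}. The passage from \eqref{eq:introFP} to \eqref{eq:introCE} is E.\ Nelson's decomposition into current and osmotic velocity \cite{Nelson67}, as in \cite{CGP16,GLR17}. Smoothing by the heat flow is a usual device for transport equations on metric measure spaces, see \cite{AT14}. Our contribution is to arrange these ideas so that the $L^2$ energy estimate for the heat equation suffices to justify them.

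\section{Preliminaries}

\subsection{Calculus and heat flow in \texorpdfstring{$\RCD$}{RCD} spaces}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD^*(K,N)$ space with $K\in\R$, $N<\infty$ and $\supp\mm=\X$, and $L^p:=L^p(\mm)$. We use the first order calculus of \cite{Gigli18}: the space $W^{1,2}$ is Hilbert, and the gradient is linear, local and obeys the chain and Leibniz rules. The {\bf Laplacian} is the self-adjoint operator on $L^2$ determined by
\[
\int z\,\Delta u\,\d\mm=-\int\la\nabla z,\nabla u\ra\,\d\mm\qquad\forall z\in W^{1,2},
\]
and its domain $D(\Delta)\subset W^{1,2}$ carries the graph norm. A function is in $W^{1,2}_{loc}$, resp.\ $D(\Delta_{loc})$, if on each bounded open set it agrees with an element of $W^{1,2}$, resp.\ $D(\Delta)$.

Fix $\bar x\in\X$ and let $\zeta_n:=(1-\sfd(\cdot,\bar x)/n)^+$. If $u\in W^{1,2}_{loc}$ and $u,|\nabla u|\in L^2$, then $\zeta_nu$ is bounded in $W^{1,2}$ and tends to $u$ in $L^2$, so that $u\in W^{1,2}$.

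We need three standard properties of the {\bf heat flow} $\h_t=e^{t\Delta}$. The first follows from the spectral theorem. For the second see \cite{AGS14b,JLZ16}, and for the third \cite[Section 4]{AGS14a}.
\begin{itemize}
\item[(H1)] $(\h_t)$ is self-adjoint on $L^2$ and is a strongly continuous contraction semigroup on $L^2$ and on $W^{1,2}$. For $t>0$ it maps $L^2$ boundedly into $D(\Delta)$. For $u\in L^2$ the curve $t\mapsto\h_tu\in D(\Delta)$ is $C^1$ on $(0,\infty)$, with derivative $\Delta\h_tu$, and
\begin{equation}\label{eq:energy}
\int_0^\infty\!\!\int|\nabla\h_tu|^2\,\d\mm\,\dt\le\frac12\|u\|_{L^2}^2 .
\end{equation}
\item[(H2)] $\h_t$ has a symmetric kernel $\hr_t>0$ with $\int\hr_t(x,y)\,\d\mm(y)=1$. In particular it preserves mass and pointwise bounds, and $\h_tu>0$ for $t>0$ if $u\ge0$ is not the zero function.
\item[(H3)] If $u$ is a bounded probability density with finite second moment, so is $\h_tu$.
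\end{itemize}
The next facts \cite{AGS14b} will serve only once, to check that an explicit function meets the requirements of Definition \ref{def:hjb}.
\begin{itemize}
\item[(H4)] For $u\in L^\infty$ and $s>0$ the functions $\h_tu=\int\hr_t(\cdot,y)u(y)\,\d\mm(y)$, $t\ge s$, are equi-Lipschitz. Moreover $e^{-M\sfd^2(\cdot,\bar x)}\in L^1$ for some $M>0$.
\end{itemize}

\subsection{The static Schr\"odinger problem}\label{sec:setting}

Fix $\eps>0$ and put
\[
c:=\eps/2,\qquad \hP_t:=\h_{ct},\qquad \hR:=\hr_c\,\mm\otimes\mm .
\]
Let $\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$ be probability measures with bounded densities and bounded supports. With $H(\alpha\,|\,\beta):=\int\log\frac{\d\alpha}{\d\beta}\,\d\alpha$, or $+\infty$ if $\alpha\not\ll\beta$, the {\bf entropic cost} $\cI_\eps(\mu_0,\mu_1)$ is the infimum of $H(\gamma\,|\,\hR)$ over the couplings $\gamma$ of $\mu_0$ and $\mu_1$.

The statements of \cite{GT20} are phrased in terms of the solution of this static problem, and we take the same starting point \cite[Proposition 2.1 and Theorem 2.2]{GT21}:
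\begin{itemize}
\item[(S)] There is a unique optimal coupling, and it equals $f(x)g(y)\,\d\hR(x,y)$ for some non-negative $f,g\in L^1\cap L^\infty$.
\end{itemize}
Nothing else from \cite{GT21} will be used. For $t\in[0,1]$ define
\begin{gather*}
f_t:=\hP_tf,\qquad g_t:=\hP_{1-t}g,\qquad \rho_t:=f_tg_t,\qquad \mu_t:=\rho_t\mm,\\
\varphi_t:=\eps\log f_t,\qquad\psi_t:=\eps\log g_t,\qquad\vartheta_t:=\tfrac12(\psi_t-\varphi_t).
\end{gather*}
The marginal constraints say that this notation is consistent at $t=0,1$. For $0<t<1$ we have $f_t,g_t>0$, $\nabla\varphi_t=\eps\nabla f_t/f_t$ and $\nabla\psi_t=\eps\nabla g_t/g_t$. Replacing $(f,g)$ by $(\lambda f,g/\lambda)$ only adds constants to the potentials.

Let $\cC_i:=\eps\cI_\eps(\mu_0,\mu_1)-\eps H(\mu_i\,|\,\mm)$ for $i=0,1$. The functions $\varphi_i,\psi_i$ are bounded above and their sum $\eps\log\rho_i$ is $\mu_i$-integrable, so both are $\mu_i$-integrable. By (S) we get $\eps\cI_\eps(\mu_0,\mu_1)=\int\varphi_0\,\d\mu_0+\int\psi_1\,\d\mu_1$, that is,
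\begin{equation}\label{eq:C0}
\cC_0=\int\psi_1\,\d\mu_1-\int\psi_0\,\d\mu_0 .
\end{equation}

\section{Lemmas and the action of the entropic interpolation}

\subsection{Notions of solution}

The two definitions below are those of \cite{GT20}. Since $\eps$ is arbitrary, so is the viscosity $c>0$.

\begin{Definition}\label{def:fp}
Let $(\nu_t)_{t\in[0,1]}$ be probability measures with finite second moment and let $(v_t)$ be a Borel family of vector fields, defined for a.e.\ $t$. The pair $(\nu,v)$ solves $\sigma\ddt\nu_t+{\rm div}(v_t\nu_t)=\kappa\Delta\nu_t$ if:
\begin{itemize}
\item[(i)] $t\mapsto\nu_t$ is weakly continuous and $\nu_t=\eta_t\mm$ with $\eta_t\le C$ for some constant $C$;
\item[(ii)] the action $\cA(\nu,v)$ in \eqref{eq:A} is finite;
\item[(iii)] for each $\xi\in D(\Delta)$ the function $t\mapsto\int\xi\,\d\nu_t$ is absolutely continuous on $[0,1]$, with
\[
\sigma\ddt\int\xi\,\d\nu_t=\int\big(\la\nabla\xi,v_t\ra+\kappa\Delta\xi\big)\,\d\nu_t\qquad\text{for a.e. }t .
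\]
\end{itemize}
The choices $(\sigma,\kappa)=(1,c)$, $(-1,c)$, $(1,0)$ give the forward Fokker-Planck equation {\rm(fFP)}, the backward one {\rm(bFP)} and the continuity equation {\rm(CE)}.
\end{Definition}

\begin{Definition}\label{def:hjb}
A family $(\phi_t)_{t\in[0,1]}\subset D(\Delta_{loc})$ is a forward $(\sigma=1)$ or backward $(\sigma=-1)$ Hamilton-Jacobi-Bellman supersolution if:
\begin{itemize}
\item[(i)] $\sup_t\|\phi_t\|_{L^\infty}<\infty$, and $|\nabla\phi_t|,\Delta\phi_t\in L^\infty((0,1),L^2)$;
\item[(ii)] $t\mapsto\phi_t$ is absolutely continuous in $L^2(e^{-M\sfd^2(\cdot,x)}\mm)$ for some $M>0$ and $x\in\X$;
\item[(iii)] $\sigma\dot\phi_t\ge\frac12|\nabla\phi_t|^2+c\Delta\phi_t$ for a.e.\ $t$.
\end{itemize}
\end{Definition}

The substitution $t\mapsto1-t$ exchanges the forward and backward notions. Swapping $\mu_0$ and $\mu_1$ preserves $\cI_\eps$ and exchanges $f_t$ with $g_{1-t}$. Thus each backward statement below follows from the forward one; we call this \emph{time reversal}.

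By (i) and (ii) of Definition \ref{def:fp},
\begin{equation}\label{eq:L2}
\sup_t\|\eta_t\|_{L^2}<\infty,\qquad \eta|v|\in L^2(\dt\otimes\mm).
\end{equation}
Hence (fFP) admits time-dependent test functions: for $[a,b]\subset[0,1]$ and $\xi\in C^1([a,b],D(\Delta))$,
\begin{equation}\label{eq:test}
\int\xi_b\,\d\nu_b-\int\xi_a\,\d\nu_a=\int_a^b\!\!\int\big(\dot\xi_t+c\Delta\xi_t+\la\nabla\xi_t,v_t\ra\big)\,\d\nu_t\,\dt .
\end{equation}
Indeed, this follows from (iii) for polynomials in $t$ with coefficients in $D(\Delta)$. These are dense in $C^1([a,b],D(\Delta))$, and both sides are continuous in $\xi$ by \eqref{eq:L2}.

\subsection{Two lemmas and a computation}

The first lemma is a form of It\^o's formula which involves only the time marginals.

\begin{Lemma}\label{lem:ito}
Let $(\nu,v)$ solve {\rm(fFP)}, let $0\le a<b\le1$, let $u\in L^2\cap L^\infty$ be non-negative and put $u_t:=\hP_{b-t}u$. For every $\Phi\in C^2([0,\infty))$,
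\begin{equation}\label{eq:ito}
\int\Phi(u_b)\,\d\nu_b-\int\Phi(u_a)\,\d\nu_a=\int_a^b\!\!\int\Big(\Phi'(u_t)\la\nabla u_t,v_t\ra+c\,\Phi''(u_t)|\nabla u_t|^2\Big)\d\nu_t\,\dt .
\end{equation}
In particular, for every $\delta>0$,
\begin{equation}\label{eq:key}
\eps\int\log(u+\delta)\,\d\nu_b-\eps\int\log(\hP_{b-a}u+\delta)\,\d\nu_a\le\frac12\int_a^b\!\!\int|v_t|^2\,\d\nu_t\,\dt .
\end{equation}
\end{Lemma}

\begin{proof}
The $\nu_t$ have equal mass, so we may assume $\Phi(0)=0$. Since $0\le u_t\le\|u\|_{L^\infty}$, the functions $\Phi'(u_t),\Phi''(u_t)$ are uniformly bounded. By (H1), the curve $w_t:=\Phi(u_t)\in L^2$ is continuous on $[a,b]$, is $C^1$ on $[a,b)$ with $\dot w_t=-c\,\Phi'(u_t)\Delta u_t$, and belongs to $L^2((a,b),W^{1,2})$.

For $\tau>0$ take $\xi_t:=\h_\tau w_t$, which is in $C^1([a,b),D(\Delta))$, and let $z_t:=\h_\tau\eta_t\in D(\Delta)\cap L^\infty$. Moving $\h_\tau$ onto $\eta_t$ and integrating by parts, we find
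\begin{align*}
\int(\dot\xi_t+c\Delta\xi_t)\,\d\nu_t&=\int\big(\dot w_tz_t+c\,w_t\Delta z_t\big)\,\d\mm\\
&=c\int\Big(\la\nabla(\Phi'(u_t)z_t),\nabla u_t\ra-\Phi'(u_t)\la\nabla u_t,\nabla z_t\ra\Big)\d\mm
=c\int\Phi''(u_t)|\nabla u_t|^2z_t\,\d\mm .
\end{align*}
Insert this in \eqref{eq:test} on $[a,b']$ and let $b'\uparrow b$. The boundary term converges because $\xi_{b'}\to\xi_b$ in $L^2$, the $\eta_t$ are bounded in $L^2$ and $\xi_b\in D(\Delta)$. We obtain
\[
\int\h_\tau w_b\,\d\nu_b-\int\h_\tau w_a\,\d\nu_a=\int_a^b\!\!\int\Big(\la\nabla\h_\tau w_t,\eta_tv_t\ra+c\,\Phi''(u_t)|\nabla u_t|^2\,\h_\tau\eta_t\Big)\d\mm\,\dt .
\]
Now let $\tau\downarrow0$. We have $\h_\tau w_t\to w_t$ in $L^2$ for each $t$, and $\h_\tau w\to w$ in $L^2((a,b),W^{1,2})$. By \eqref{eq:L2} this settles all terms but the last. In the last one, $\Phi''(u_t)|\nabla u_t|^2\in L^1(\dt\otimes\mm)$ by \eqref{eq:energy}, while $0\le\h_\tau\eta\le C$ and $\h_\tau\eta\to\eta$ in $L^2(\dt\otimes\mm)$. Dominated convergence gives \eqref{eq:ito}.

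For $\Phi(r)=\eps\log(r+\delta)$ the integrand in \eqref{eq:ito} is $\la p_t,v_t\ra-\frac12|p_t|^2$, where $p_t:=\eps\nabla u_t/(u_t+\delta)$. It is at most $\frac12|v_t|^2$, and \eqref{eq:key} follows.
\end{proof}

The second lemma relates the three equations. As in \cite{GT20}, the functional \eqref{eq:B} is $+\infty$ unless $\eta_t\in W^{1,2}_{loc}$ for a.e.\ $t$. In that case $\nabla\log\eta_t$ stands for $\nabla\eta_t/\eta_t$ on $\{\eta_t>0\}$ and for $0$ elsewhere.

\begin{Lemma}\label{lem:nelson}
Let $(\eta\mm,v)$ solve {\rm(CE)} with $\cB(\eta,v)<\infty$, and put $v^\pm_t:=\pm v_t+c\nabla\log\eta_t$. Then $(\eta\mm,v^+)$ solves {\rm(fFP)}, $(\eta\mm,v^-)$ solves {\rm(bFP)}, and
\begin{equation}\label{eq:par}
\cB(\eta,v)=\tfrac12\cA(\eta\mm,v^+)+\tfrac12\cA(\eta\mm,v^-).
\end{equation}
\end{Lemma}

\begin{proof}
From $\eta_t\le C$ and $\cB(\eta,v)<\infty$ we get $|\nabla\eta_t|\in L^2$, hence $\eta_t\in W^{1,2}$, for a.e.\ $t$. The field $\nabla\eta_t=\lim_n\nabla\h_{1/n}\eta_t$ is measurable in $t$ and, by locality, vanishes a.e.\ on $\{\eta_t=0\}$. Therefore
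\[
\int\big(\la\nabla\xi,\nabla\log\eta_t\ra+\Delta\xi\big)\,\eta_t\,\d\mm=0\qquad\forall\xi\in D(\Delta).
\]
Adding $c$ times this identity to $\pm$(CE) gives the two equations. Formula \eqref{eq:par} is the parallelogram law, and it shows that both actions are finite.
\end{proof}

We can now evaluate the three functionals on the entropic interpolation.

\begin{Proposition}\label{pro:value}
The pairs $(\mu,\nabla\psi)$, $(\mu,\nabla\varphi)$, $(\mu,\nabla\vartheta)$ solve {\rm(fFP)}, {\rm(bFP)}, {\rm(CE)} respectively, and
\[
\cA(\mu,\nabla\psi)=\cC_0,\qquad\cA(\mu,\nabla\varphi)=\cC_1,\qquad\cB(\rho,\nabla\vartheta)=\tfrac12(\cC_0+\cC_1).
\]
\end{Proposition}

\begin{proof}
{\bf The values}. Normalize $\int f\,\d\mm=1$. By (H1)--(H3), the pair $(f_t\mm,0)$ solves (fFP). Apply \eqref{eq:ito} to it on $[0,1]$, with $u=g$ and $\Phi(r)=\eps(r+\delta)\log(r+\delta)$:
\[
\int\Phi(g)f_1\,\d\mm-\int\Phi(g_0)f\,\d\mm=\frac{\eps^2}2\int_0^1\!\!\int\frac{|\nabla g_t|^2}{g_t+\delta}\,f_t\,\d\mm\,\dt .
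\]
As $\delta\downarrow0$, $\Phi(r)\to\eps r\log r$ uniformly on $[0,\|g\|_{L^\infty}]$, so the left-hand side tends to $\cC_0$ by \eqref{eq:C0}. The right-hand side increases to $\cA(\mu,\nabla\psi)$. This is the first identity, and time reversal gives the second. The third follows from the parallelogram law, since
\begin{equation}\label{eq:drifts}
\nabla\psi_t=\nabla\vartheta_t+c\nabla\log\rho_t,\qquad\nabla\varphi_t=-\nabla\vartheta_t+c\nabla\log\rho_t .
\end{equation}

\noindent{\bf The equations}. The functions $\rho_t=f_tg_t$ are uniformly bounded, depend continuously on $t\in[0,1]$ in $L^1$ and in $L^2$, and have mass $\int fg_0\,\d\mm=1$. Their second moments are finite by (H3), as $\rho_t\le\|g\|_{L^\infty}f_t$. For bounded $\xi\in W^{1,2}$ and $0<t<1$,
\[
\ddt\int\xi\rho_t\,\d\mm=c\int\xi\,(g_t\Delta f_t-f_t\Delta g_t)\,\d\mm=c\int\la\nabla\xi,f_t\nabla g_t-g_t\nabla f_t\ra\,\d\mm=\int\la\nabla\xi,\nabla\vartheta_t\ra\,\d\mu_t .
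\]
Since $\rho|\nabla\vartheta|\in L^2(\dt\otimes\mm)$ by the first step, the integrated form of this identity extends to $[0,1]$ and, by truncation, to all $\xi\in W^{1,2}$. Thus $(\mu,\nabla\vartheta)$ solves (CE). Lemma \ref{lem:nelson} and \eqref{eq:drifts} give the other two equations.
\end{proof}

\section{The dynamical and dual formulas}

We keep the assumptions and notation of Section \ref{sec:setting}. Two velocity fields for a curve $(\nu_t)$ are identified if they agree $\nu_t$-a.e.\ for a.e.\ $t$. We begin with the Fokker-Planck problems, from which the formula with the Fisher information will follow.

\begin{Theorem}[Benamou-Brenier formula, Fokker-Planck form]\label{thm:FP}
We have
\[
\eps\cI_\eps(\mu_0,\mu_1)=\eps H(\mu_0\,|\,\mm)+\min_{\rm fFP}\cA(\nu,v)=\eps H(\mu_1\,|\,\mm)+\min_{\rm bFP}\cA(\nu,v),
\]
where $(\nu,v)$ ranges over the solutions of the indicated equation with $\nu_0=\mu_0$ and $\nu_1=\mu_1$. The only minimizer is $(\mu,\nabla\psi)$ in the first problem and $(\mu,\nabla\varphi)$ in the second.
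\end{Theorem}

\begin{proof}
By time reversal we only treat (fFP). By Proposition \ref{pro:value}, the pair $(\mu,\nabla\psi)$ is a competitor with action $\cC_0$. Let $(\nu,v)$ be any competitor.

\smallskip
\noindent{\bf Lower bound}. Fix $s\in(0,1)$ and a bounded Borel function $k$. Apply \eqref{eq:key} on $[s,1]$ with $u=g$, then on $[0,s]$ with $u=e^kg_s$, and add:
\[
\frac{\cA(\nu,v)}{\eps}\ge\int\log(g+\delta)\,\d\mu_1+\int\log\frac{e^kg_s+\delta}{g_s+\delta}\,\d\nu_s-\int\log\big(\hP_s(e^kg_s)+\delta\big)\,\d\mu_0 .
\]
Let $\delta\downarrow0$. The middle integrand is bounded in absolute value by $|k|$ and tends to $k$, because $g_s>0$. The other two are monotone in $\delta$. Write $\hP_s(e^kg_s)=q\,g_0$, so that $|\log q|\le\sup|k|$. By \eqref{eq:C0} the limit inequality is
\[
\cA(\nu,v)\ge\cC_0+\eps\int k\,\d\nu_s-\eps\int\log q\,\d\mu_0 .
\]
Since $\int q\,\d\mu_0=\int f\,\hP_s(e^kg_s)\,\d\mm=\int e^k\,\d\mu_s$, Jensen's inequality yields
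\begin{equation}\label{eq:gap}
\cA(\nu,v)\ge\cC_0+\eps\Big(\int k\,\d\nu_s-\log\int e^k\,\d\mu_s\Big).
\end{equation}
Taking $k=0$ gives $\cA(\nu,v)\ge\cC_0$.

\smallskip
\noindent{\bf Uniqueness}. Suppose that $\cA(\nu,v)=\cC_0$. By \eqref{eq:gap}, the function $\R\ni\lambda\mapsto\lambda\int k\,\d\nu_s-\log\int e^{\lambda k}\,\d\mu_s$ has a maximum at $0$. Differentiating there gives $\int k\,\d\nu_s=\int k\,\d\mu_s$. As $k$ and $s$ are arbitrary, $\nu=\mu$. Then $(\mu,\frac12(v+\nabla\psi))$ is a competitor too, and its action is $\cC_0-\frac14\cA(\mu,v-\nabla\psi)$. The lower bound forces $v=\nabla\psi$.
\end{proof}

\begin{Theorem}[Benamou-Brenier formula, Fisher information form]\label{thm:CE}
We have
\[
\eps\cI_\eps(\mu_0,\mu_1)=\frac\eps2\Big(H(\mu_0\,|\,\mm)+H(\mu_1\,|\,\mm)\Big)+\min\int_0^1\!\!\int\Big(\frac{|v_t|^2}{2}+\frac{\eps^2}{8}|\nabla\log\eta_t|^2\Big)\eta_t\,\d\mm\,\dt,
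\]
where $(\eta\mm,v)$ ranges over the solutions of {\rm(CE)} with $\eta_0=\rho_0$ and $\eta_1=\rho_1$. The only minimizer is $(\eta,v)=(\rho,\nabla\vartheta)$.
\end{Theorem}

\begin{proof}
By Proposition \ref{pro:value}, $(\rho,\nabla\vartheta)$ is a competitor with $\cB=\frac12(\cC_0+\cC_1)$. For any competitor with $\cB(\eta,v)<\infty$, Lemma \ref{lem:nelson} and Theorem \ref{thm:FP} give
\[
\cB(\eta,v)=\tfrac12\cA(\eta\mm,v^+)+\tfrac12\cA(\eta\mm,v^-)\ge\tfrac12(\cC_0+\cC_1).
\]
Equality forces $\eta=\rho$, $v^+=\nabla\psi$ and $v^-=\nabla\varphi$, so that $v=\frac12(v^+-v^-)=\nabla\vartheta$.
\end{proof}

\begin{Remark}[Stability]
By the variational formula for the entropy, the supremum over $k$ in \eqref{eq:gap} gives $\eps H(\nu_s\,|\,\mu_s)\le\cA(\nu,v)-\cC_0$ for every $s$. This is the counterpart, for time marginals, of I.\ Csisz\'ar's inequality for entropy projections \cite{Csiszar75}.
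\end{Remark}

We turn to the dual formulas. To pass from \eqref{eq:key} to an arbitrary supersolution, we compare the latter with the logarithm of a heat flow, by the usual Caccioppoli argument.

\begin{Theorem}[Hamilton-Jacobi-Bellman duality]\label{thm:HJB}
If $\phi$ is a backward supersolution and $(\nu,v)$ is any solution of {\rm(fFP)}, then
\begin{equation}\label{eq:weak}
\int\phi_1\,\d\nu_1-\int\phi_0\,\d\nu_0\le\cA(\nu,v).
\end{equation}
If $\tilde\phi$ is a forward supersolution and $(\nu,v)$ solves {\rm(bFP)}, then $\int\tilde\phi_0\,\d\nu_0-\int\tilde\phi_1\,\d\nu_1\le\cA(\nu,v)$. Moreover, with $\phi$ and $\tilde\phi$ ranging over all such supersolutions,
\begin{align*}
\eps\cI_\eps(\mu_0,\mu_1)&=\eps H(\mu_0\,|\,\mm)+\sup_\phi\Big\{\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0\Big\}\\
&=\eps H(\mu_1\,|\,\mm)+\sup_{\tilde\phi}\Big\{\int\tilde\phi_0\,\d\mu_0-\int\tilde\phi_1\,\d\mu_1\Big\}.
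\end{align*}
\end{Theorem}

\begin{proof}
By time reversal it suffices to consider $\phi$.

\smallskip
\noindent{\bf Inequality \eqref{eq:weak}}. Let $w_t:=e^{\phi_t/\eps}$ and choose $\delta>0$ with $w_t\ge\delta$ for all $t$. Since $\phi$ is bounded, $t\mapsto w_t$ is absolutely continuous in $L^2$ of every ball. For a.e.\ $t$ and every non-negative $\xi\in W^{1,2}\cap L^\infty$ with bounded support, an integration by parts gives
\begin{equation}\label{eq:super}
\int\xi\,\dot w_t\,\d\mm\le-\frac1\eps\int\xi w_t\Big(\frac12|\nabla\phi_t|^2+c\Delta\phi_t\Big)\d\mm=c\int\la\nabla\xi,\nabla w_t\ra\,\d\mm .
\end{equation}
Given a ball $B$, put $u:=\mathbf 1_B\,(w_1-\delta)$, $u_t:=\hP_{1-t}u$ and $z_t:=(u_t+\delta-w_t)^+$. Then $0\le z_t\le u_t$ and $z_1=0$. The function $t\mapsto\int\zeta_n^2z_t^2\,\d\mm$ is continuous on $[0,1]$ and locally absolutely continuous on $[0,1)$. Subtract \eqref{eq:super} from $\int\xi\dot u_t\,\d\mm=c\int\la\nabla\xi,\nabla u_t\ra\,\d\mm$ and take $\xi=\zeta_n^2z_t$:
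\[
\frac12\ddt\int\zeta_n^2z_t^2\,\d\mm\ge c\int\la\nabla(\zeta_n^2z_t),\nabla z_t\ra\,\d\mm=c\int\big(|\nabla(\zeta_nz_t)|^2-z_t^2|\nabla\zeta_n|^2\big)\d\mm\ge-\frac c{n^2}\|u\|_{L^2}^2 .
\]
Integrating over $[0,1]$ and letting $n\to\infty$, we find $z_0=0$, that is, $\eps\log(\hP_1u+\delta)\le\phi_0$. Now \eqref{eq:key} gives
\[
\int_B\phi_1\,\d\nu_1+\nu_1(\X\setminus B)\,\eps\log\delta-\int\phi_0\,\d\nu_0\le\cA(\nu,v),
\]
and \eqref{eq:weak} follows as $B\uparrow\X$.

\smallskip
\noindent{\bf The supremum}. It is at most $\cC_0$ by \eqref{eq:weak} and Proposition \ref{pro:value}. Conversely, for $s,\delta>0$ let $u_t:=\h_sg_t$ and $\phi_t:=\eps\log(u_t+\delta)$. The $u_t$ are bounded in $L^\infty$ and in $D(\Delta)$, equi-Lipschitz by (H4), and everywhere positive. Closed balls being compact, on each ball $\phi_t$ equals $\Phi(u_t)$ for some smooth $\Phi$ with $\Phi(0)=0$. The chain rule then shows that $\phi_t\in D(\Delta_{loc})$ and
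\[
\nabla\phi_t=\frac{\eps\nabla u_t}{u_t+\delta},\qquad c\Delta\phi_t+\frac12|\nabla\phi_t|^2=\frac{c\,\eps\Delta u_t}{u_t+\delta}=-\dot\phi_t .
\]
This gives (i) and (iii) of Definition \ref{def:hjb}. Condition (ii) holds by (H4), since $\phi_t-\eps\log\delta$ is a $C^1$ curve in $L^2$. Letting $s\downarrow0$ (by continuity in $L^2$) and then $\delta\downarrow0$ (by monotone convergence), we see from \eqref{eq:C0} that $\int\phi_1\,\d\mu_1-\int\phi_0\,\d\mu_0\to\cC_0$.
\end{proof}

For the last formula, let $\mathbb V$ be the set of Borel functions $\phi:\X\to[-\infty,\infty]$ with $e^{\phi/\eps}\in L^2\cap L^\infty$, and let $Q^\eps_1\phi:=\eps\log\h_{\eps/2}(e^{\phi/\eps})$. A difference whose first term is $-\infty$ is read as $-\infty$.

\begin{Theorem}[Kantorovich duality]\label{thm:K}
We have
\begin{align*}
\eps\cI_\eps(\mu_0,\mu_1)&=\eps H(\mu_0\,|\,\mm)+\max_{\phi\in\mathbb V}\Big\{\int\phi\,\d\mu_1-\int Q_1^\eps\phi\,\d\mu_0\Big\}\\
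&=\eps H(\mu_1\,|\,\mm)+\max_{\phi\in\mathbb V}\Big\{\int\phi\,\d\mu_0-\int Q_1^\eps\phi\,\d\mu_1\Big\}.
\end{align*}
\end{Theorem}

\begin{proof}
Apply \eqref{eq:key} to $(\mu,\nabla\psi)$ on $[0,1]$ with $u=e^{\phi/\eps}$, and let $\delta\downarrow0$. Monotone convergence gives $\int\phi\,\d\mu_1\le\int Q^\eps_1\phi\,\d\mu_0+\cC_0$. By \eqref{eq:C0}, equality holds for $\phi=\psi_1\in\mathbb V$. The second formula follows by time reversal.
\end{proof}

\begin{Remark}[Role of curvature and dimension]
The proofs of Theorems \ref{thm:FP}, \ref{thm:CE} and \ref{thm:K} use the geometry of $\X$ only through (H1)--(H3) and (S). They are therefore valid on any infinitesimally Hilbertian space, with $\mm$ finite on bounded sets, on which these properties hold.
\end{Remark}

\end{document}
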